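\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathfrak d^\ep}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{Effective slip and pressure laws on a curved interface\\
between a free fluid and a periodic porous medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stokes flow past a porous body which is cut out of a fixed
$\ep$-periodic array of grains along a smooth hypersurface, in any dimension
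$d\ge2$. Marciniak-Czochra and Mikeli\'c justified a pressure jump law, without
a rate, for a flat interface aligned with a planar array. We remove the
alignment. The pressure in the porous body converges in $L^2$ at the rate
$\ep^{1/2-\delta}$ for every $\delta>0$, and the exponent $1/2$ is optimal. No
curvature or Diophantine condition is needed. The result holds for every
position of the array if the interface is analytic or convex, and for all
positions outside a very small set if it is only smooth. We also justify the
Beavers--Joseph--Saffman law to order $\ep^{3/2-\delta}$, with one additional
term given by a lattice point discrepancy. This term can be dropped for
positively curved convex bodies if $d\ge3$. For a disc, dropping it would prove
the Gauss circle conjecture.
\end{abstract}

\section{Introduction}

A slow viscous flow past a porous body is described on the large scale by the
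Stokes system outside the body and by Darcy's law inside it. Two laws join
these models across the surface of the body. The first was found experimentally
by Beavers and Joseph \cite{BJ} and simplified by Saffman \cite{Saf}: the free
fluid slips with a velocity proportional to its shear. According to the second,
the pressure has a jump, again proportional to the shear. For a planar bed
$\{x_2<0\}$ with pores of size $\ep$ they read
\begin{equation}\label{flat}
 u_1=-\ep C_1^{bl}\,\partial_2u_1,\qquad p^D=p+C^{bl}_\omega\,\partial_2u_1 ,
\end{equation}
where $\{u,p\}$ is the free flow and $p^D$ is the Darcy pressure.

J\"ager and Mikeli\'c \cite{JM96,JM00} derived the slip law by homogenization.
The pressure jump was predicted in \cite{JMN}, proved by Marciniak-Czochra and
Mikeli\'c \cite{MM}, and confirmed numerically in \cite{CGMM}. The main theorems
of \cite{MM} give an $L^2$ error $O(\ep^{3/2})$ for the free velocity, and
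convergence without a rate for the pressure and the filtration velocity in the
bed. Eggenweiler and Rybak \cite{ER} obtained higher order laws and error
estimates with correctors, assuming uniform bounds on the effective solution.
In these works the interface is a coordinate line of the lattice.
Dobbersch\"utz \cite{Dob} treated curved interfaces by bending the lattice
together with the interface, so that the top row of grains still follows it.

The alignment makes the boundary layer periodic and exponentially decaying.
Both properties are lost when a curved surface cuts through a fixed lattice,
and this obstacle is pointed out in \cite{Dob}, following \cite{NR}. A similar
difficulty arises for elliptic systems with smooth oscillating coefficients and
boundary data. There, rates are obtained from Diophantine properties of the
normal, in uniformly convex domains \cite{GM,AKMP,SZ} and in domains of finite
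type \cite{Zh}. In our problem the boundary layer also depends discontinuously
on the position of the cut, since grains appear one at a time.

In this paper we treat a smooth interface which has no relation to the lattice.
To our knowledge neither law in \eqref{flat} had been justified in this
setting, even without a rate. We obtain the following results.
\begin{enumerate}
\item The slip law holds up to $O(\ep^{3/2-\delta})$, with a slip tensor
$M(n)$ depending on the normal, after a correction by a lattice point
discrepancy. For convex bodies of positive curvature the uncorrected law has
the error $O(\ep^{3/2-\delta})$ if $d\ge3$ and $O(\ep^{4/3-\delta})$ if $d=2$.
\item The pressure jump law holds with a coefficient $b(n)$ and needs no
correction. The pressure converges in $L^2$ at the rate $\ep^{1/2-\delta}$.
The same rate holds for the filtration velocity in the interior of the body.
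\item The pressure error is at least $c\,\ep^{1/2}$ unless the shear vanishes
identically.
\end{enumerate}
The upper bounds use a weak hypothesis, called (H) below, which can fail only
when cell centres lie almost exactly on the cutting surface. We do not prove
that (H) is necessary, and we remove the loss $\delta$ only for flat aligned
interfaces.

The proof rests on three facts. A grain at distance $r$ influences the boundary
layer by $O(r^{-d+\delta})$. On patches of size $\sqrt\ep$ the array of grains
is, on average, close to the array in a half-space. Finally, half-spaces with a
given normal are totally ordered, so on them every quantity is an \emph{affine}
function of the occupation numbers of the cells. The last fact replaces
equidistribution by a summation by parts.

Several ingredients are borrowed. The compactness argument behind the first
fact follows Avellaneda and Lin \cite{AL}; it was used for Darcy's law in
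\cite{Sh2} and for rough walls in \cite{HP}. The summation by parts is akin to
Hecke's argument for bounded remainder intervals \cite{He}. Rosakis \cite{Ro}
separated a lattice point remainder from the surface energy of a crystal with
pair interactions. Cutting off a stream function is a standard device in error
estimates for Darcy's law; see \cite{MPM}, and \cite{Sh1,Lo} for the rate
$\sqrt\ep$ in the absence of a free fluid.

Section \ref{S2} contains the setting and the theorems, and Section \ref{S3}
their proofs. Two appendices, which do not use Subsections
\ref{Sav}--\ref{Spr}, treat the boundary layer and the lattice point estimates.

\section{Setting of the problem and results}\label{S2}

\subsection{The geometry}

Let $d\ge2$ and $Y=[-\frac12,\frac12)^d$. The grain $Y_s\subset\operatorname{int}Y$
is the closure of a Lipschitz domain, and $Y_F=\operatorname{int}Y\setminus Y_s$
is connected. The ambient space is $\R^d$, or a cylinder
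$(\R/\ell_0\Z)^{d-1}\times\R$ with $\ell_0/\ep\in\mathbb N$. In it we fix a bounded
connected $C^\infty$ domain $\Omega=\Omega_1\cup\Sigma\cup\Omega_2$. Here
$\Sigma\subset\Omega$ is a compact $C^\infty$ hypersurface without boundary. It has
the connected free region $\Omega_1$ on one side and the porous region $\Omega_2$
on the other. The porous region may touch $\partial\Omega$. Let $\rho$ be the
signed distance to $\Sigma$, positive in $\Omega_1$. Put $n=\nabla\rho$ near
$\Sigma$ and $\mathcal N=n(\Sigma)$.

The position of the lattice is a vector $\omega\in\R^d$, which may depend on
$\ep$. We use the fast variable $y$ and the height $h$ given by
\[
 x=\ep(y+\omega),\qquad h(y)=\rho(x)/\ep,\qquad \Gamma=\{y:h(y)=0\},
\]
and we regard functions of $x$ as functions of $y$ and conversely. Near $\Sigma$
we have $\nabla_yh=n$ and $|\nabla_y^2h|\le C\ep$. Fix
$a>\max\{z\cdot n: z\in Y_s,\ n\in\mathcal N\}$ and let
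\[
 A=\{k\in\Z^d:\ h(k)<-a,\ \ep(k+\omega+Y)\subset\Omega\}.
\]
The fluid domain $\Omega^\ep$ is obtained from $\Omega$ by removing the grains
$\{y\in k+Y_s\}$, $k\in A$. For small $\ep$ they lie in $\{h\le-2c_0\}$, with a
fixed $c_0>0$. The geometry of \cite{MM} is the case $d=2$, $\Sigma=\{x_2=0\}$,
$\omega=(\frac12,\frac12)$, $a<\frac12$. Our hypothesis is the following.

\medskip\noindent
\textbf{(H)} \emph{There is $N$, independent of $\ep$, such that the indicator
of $\{h<-a\}$ changes its value at most $N$ times along any arithmetic
progression of lattice points of diameter at most $\ep^{-1/2}$.}

\begin{lemma}\label{LH}
Hypothesis {\rm(H)} holds for all $\omega$ if $\Sigma$ is real analytic, or if
$\Omega_2$ is convex and $\Sigma=\partial\Omega_2$. For every smooth $\Sigma$ and
every $m\in\mathbb N$, it holds with $N=2m+2$ for small $\ep$ and all $\omega\in Y$
outside a set of measure $O(\ep^{m+1-d})$.
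\end{lemma}

\begin{proof}
Only progressions close to $\Sigma$ matter. In the convex case $N=2$. In the
analytic case the sets $\{t\in[0,t_0]:\rho(x+te)<c\}$, $|e|=1$, are fibres of a
bounded subanalytic set, so the number of their components is bounded
\cite{BM}. In general, $|h(k)+a|\ge\ep^m$ for all $k$, unless $\omega$ lies in a
set of measure at most $|\{y:|h+a|<\ep^m\}|\le C\ep^{m+1-d}$. On a segment of
length $\ep^{-1/2}$, the function $h+a$ is within $C\ep^{m+1/2}$ of a polynomial
of degree $2m+2$. The two therefore have the same sign at lattice points.
\end{proof}

Throughout, $\ep$ is small, $\delta>0$ is arbitrarily small, $\Lambda$ is any
fixed large number, and $\jp j=1+|j|$. Constants may depend on the data and on
$N,\delta,\Lambda$, but not on $\ep$ or $\omega$. Repeated indices are summed.

Let $\chi$ be the indicator of $A+Y$. Near $\Sigma$ we put
$\cD=\chi-1_{\{h<-a\}}$, and we define the \emph{discrepancy}
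\[
 \dd(x)=\int_{-\Lambda}^{\Lambda}\cD(y+tn)\,dt,\qquad x\in\Sigma .
\]
This bounded function is the excess height of the occupied cells over the
surface $\{h=-a\}$.

\subsection{The equations at the pore scale}

For $f\in C^\infty(\overline\Omega)^d$ we consider
\begin{equation}\label{micro}
 -\Delta v^\ep+\nabla p^\ep=f,\quad \dv v^\ep=0\ \text{ in }\Omega^\ep,\qquad
 v^\ep=0\ \text{ on }\partial\Omega^\ep,\qquad \int_{\Omega_1}p^\ep=0 .
\end{equation}
We extend $v^\ep$ by zero. As in \cite{LA}, we extend $p^\ep$ to each grain by
its mean over the fluid part of the cell. Let $\{v^0,p^0\}$ be the smooth
solution of \eqref{micro} with $\Omega_1$ in place of $\Omega^\ep$, and set $v^0=0$
in $\Omega_2$. Its shear
\[
 \sigma=\partial_nv^0|_\Sigma
\]
is tangential. Let $\{w^i,\pi^i\}$ be the periodic solution of
$-\Delta w^i+\nabla\pi^i=e^i$, $\dv w^i=0$ in $Y_F$, with $w^i=0$ on $\partial Y_s$
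and $\int_{Y_F}\pi^i=0$, extended by zero to $Y_s$. The permeability $K$, given by
$Ke^i=\int_Yw^i$, is symmetric and positive definite.

\subsection{Main results}

For $n\in\mathcal N$, formulas \eqref{defM} and \eqref{defb} define a symmetric,
uniformly positive definite map $M(n)$ of $n^\perp$ and a vector
$b(n)\in n^\perp$. They are computed from a shear flow over a half-space of
grains. Both are H\"older continuous in $n$ with every exponent less than one.

The effective free flow $u^{eff}$ solves the Stokes system in $\Omega_1$ with
force $f$, vanishes on $\partial\Omega_1\setminus\Sigma$, and satisfies
\begin{equation}\label{BJS}
 u^{eff}\cdot n=0,\qquad u^{eff}=\ep M(n)(\partial_nu^{eff})_{\rm tan}\quad\text{on }\Sigma .
\end{equation}

\begin{theorem}\label{Tslip}
Under {\rm(H)},
\begin{gather}
 \|v^\ep-\ep(M(n)-\dd)\sigma\|_{H^{-1/2}(\Sigma)}\le C\ep^{3/2-\delta},\label{s1}\\
 \|v^\ep-u^{eff}\|_{L^2(\Omega_1)}\le C\ep^{3/2-\delta}+C\ep\|\dd\|_{H^{-1/2}(\Sigma)}.\label{s2}
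\end{gather}
The right side of \eqref{s2} is $o(\ep)$ if $n(x)\notin\R\Z^d$ for almost every
$x\in\Sigma$. If $\Omega_2$ is convex and $\Sigma=\partial\Omega_2$ has positive
Gauss curvature, it is $O(\ep^{3/2-\delta})$ for $d\ge3$ and
$O(\ep^{4/3-\delta})$ for $d=2$.
\end{theorem}

In the porous region, let $p^D\in H^1(\Omega_2)$ solve
\begin{equation}\label{Darcy}
\begin{gathered}
 \dv\big(K(f-\nabla p^D)\big)=0\ \text{ in }\Omega_2,\qquad
 K(f-\nabla p^D)\cdot\nu=0\ \text{ on }\partial\Omega_2\setminus\Sigma,\\
 p^D=p^0+b(n)\cdot\sigma\ \text{ on }\Sigma,
\end{gathered}
\end{equation}
where $\nu$ is the normal to $\partial\Omega$.

\begin{theorem}\label{Tpress}
Under {\rm(H)}, for every $\Omega'\Subset\Omega_2$,
\begin{gather}
 \|p^\ep-p^D\|_{L^2(\Omega_2)}\le C\ep^{1/2-\delta},\label{p1}\\
 \big\|\ep^{-2}v^\ep-w^i(y)(f_i-\partial_ip^D)\big\|_{L^2(\Omega')}\le C_{\Omega'}\ep^{1/2-\delta}.\label{p2}
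\end{gather}
If $\sigma\not\equiv0$, then for every fixed $P\in H^1(\Omega_2)$, and in
particular for $P=p^D$,
\begin{equation}\label{p3}
 \liminf_{\ep\to0}\ \ep^{-1/2}\|p^\ep-P\|_{L^2(\Omega_2)}>0 .
\end{equation}
\end{theorem}

\begin{remark}
In the geometry of \cite{MM} we have $\dd\equiv a$. Comparison with the limits
found there gives $M(e^2)-a=-C_1^{bl}$ and $b(e^2)=C_\omega^{bl}e^1$. In that
geometry \eqref{s1}, \eqref{p1} and \eqref{p2} hold with $\delta=0$, by Remark
\ref{Rflat}.
\end{remark}

\begin{remark}
The weaker rate for $d=2$ in Theorem \ref{Tslip} has an arithmetic cause. Let
$\Omega$ and $\Omega_2$ be the discs of radii $2$ and $1$ about the origin, and let
$\omega=0$, $f=x^\perp$. Then $\sigma=\frac34x^\perp$. The angular mean of the
angular component of $v^\ep-u^{eff}$ is a multiple of $|x|-4/|x|$, so its value
on $\Sigma$ is bounded by $C\|v^\ep-u^{eff}\|_{L^2(\Omega_1)}$. Moreover, with
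$R=1/\ep-a$,
\[
 \int_\Sigma\dd\,dS=\ep\big(\#\{k\in\Z^2:|k|<R\}-\pi R^2\big)+O(\ep).
\]
By \eqref{s1} and \eqref{robin}, a bound
$\|v^\ep-u^{eff}\|_{L^2(\Omega_1)}=O(\ep^{1+\kappa})$ with $\kappa<\frac12$ thus
gives the remainder $O(R^{1-\kappa})$ in the circle problem. The rate
$\ep^{3/2-\delta}$ for all $\delta$ would give the Gauss circle conjecture.
\end{remark}

\section{The interface laws}\label{S3}

\subsection{Approximation by an impermeable wall}\label{Sap}

We use the inequalities of Ne\v cas and Bogovski\u{\i} and the regularity theory
of the Stokes system as presented in \cite{Ga}. We also use Tartar's restriction
operator \cite{Ta} in the following form. By extension and Bogovski\u{\i}'s lemma
there is a bounded linear map $E:H^1(Y_s)^d\to H^1_0(Y)^d$ such that
$E\varphi=\varphi$ on $Y_s$ and $\dv E\varphi$ is constant in $Y_F$. Let $E_k$ be its
translate to the cell $k$, and put $\mathcal R\varphi=\varphi-\sum_kE_k\varphi$, the
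sum being over the occupied cells. Then $\mathcal R\varphi$ vanishes on the grains.
It equals $\varphi$ if $\varphi$ vanishes there, and it is solenoidal if $\varphi$ is.
The extended pressure satisfies
\begin{equation}\label{tartar}
 \int_\Omega p^\ep\dv\varphi=\int_\Omega\nabla v^\ep:\nabla\mathcal R\varphi-\int_\Omega f\cdot\mathcal R\varphi,
 \qquad\varphi\in H^1_0(\Omega)^d .
\end{equation}

Let $\cL=\{|h|<\Lambda\}$ be the interface layer and
$\cW=\{x\in\Omega_2:\operatorname{dist}(x,\partial\Omega)<\Lambda\ep\}$ the wall
layer. If $\varphi\in H^1_0(\Omega)$ vanishes on the grains, Poincar\'e's inequality
on balls of radius $C\ep$ gives
\begin{equation}\label{poinc}
 \|\varphi\|_{L^2(\Omega_2\cup\cL)}+\sqrt\ep\,\|\varphi\|_{L^2(\Sigma)}\le C\ep\|\nabla\varphi\|_{L^2(\Omega)} .
\end{equation}
Extend $p^0$ smoothly to $\Omega$. For vector fields $\varphi$ of this kind,
\begin{equation}\label{diff}
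 \int_\Omega\nabla(v^\ep-v^0):\nabla\varphi-\int_\Omega(p^\ep-p^0)\dv\varphi
 =\int_\Sigma\sigma\cdot\varphi+\int_{\Omega_2}(f-\nabla p^0)\cdot\varphi .
\end{equation}
As in \cite{JM00,MM}, we take $\varphi=v^\ep-v^0$ and use Ne\v cas' inequality in
$\Omega_1$. This gives
\begin{equation}\label{ap}
 \|\nabla(v^\ep-v^0)\|_{L^2(\Omega)}+\|p^\ep-p^0\|_{L^2(\Omega_1)}
 +\big\||\nabla v^\ep|+\ep^{-1}|v^\ep|\big\|_{L^2(\Omega_2\cup\cL)}\le C\sqrt\ep .
\end{equation}
We split the velocity according to the two forces in \eqref{diff}:
\begin{equation}\label{split}
 V:=v^\ep/\ep=v^0/\ep+u+u^b,\qquad \ep^{d-1}\int|\nabla_yu^b|^2dy\le C\ep .
\end{equation}
In the variable $y$, the field $u$ is the Stokes flow driven by the surface force
$\sigma$ on $\Gamma$. The bound on the bulk part $u^b$ follows from \eqref{poinc}.

\begin{lemma}\label{Lap}
Let $\Theta=1+\|p^\ep\|_{L^2(\Omega_2)}$. If $\Omega'\subset\Omega_2$ is at a fixed
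positive distance from $\Sigma$, then
\begin{equation}\label{deep}
 \big\||\nabla v^\ep|+\ep^{-1}|v^\ep|\big\|_{L^2(\Omega')}\le C\ep\Theta .
\end{equation}
If $\varphi^*:=|\dv\varphi|+\ep^{-1}|\varphi|\in L^2(\Omega)$ and $\varphi\cdot\nu=0$ on
$\partial\Omega$, then
\begin{equation}\label{osc}
 \Big|\int_\Omega p^\ep\dv\varphi\Big|\le C\sqrt\ep\,\|\varphi^*\|_{L^2(\Omega\setminus\cW)}
 +C\ep\Theta\|\varphi^*\|_{L^2(\cW)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, equal to $1$ on $\Omega'$ and to $0$ on $\Omega_1$. Test
\eqref{micro} with $\vartheta^2v^\ep$. By \eqref{poinc} and \eqref{ap},
$\|\nabla(\vartheta v^\ep)\|^2\le C\ep\Theta\|\nabla(\vartheta v^\ep)\|+C\ep^3$, and
\eqref{deep} follows.

Cover $\overline\Omega$ by balls $O_l$ of radius comparable to $\ep$, with bounded
overlap, each contained in $\Omega$ or centred on $\partial\Omega$. Put
$o_l=\inf_c\|p^\ep-c\|_{L^2(O_l\cap\Omega)}$. By \eqref{tartar} and Ne\v cas'
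inequality, $o_l$ is at most $C$ times the $L^2$ norm of $|\nabla v^\ep|+\ep|f|$ on
a fixed dilate of $O_l$. For $O_l\subset\Omega_1$ we compare with $p^0$ instead.
Hence $\sum o_l^2\le C\ep$, and the sum over the balls meeting $\Omega'$ is at most
$C\ep^2\Theta^2$. Let $\vartheta_l$ be a subordinate partition of unity with
$|\nabla\vartheta_l|\le C/\ep$. Since $\int_\Omega\dv(\vartheta_l\varphi)=0$, we have
$|\int p^\ep\dv(\vartheta_l\varphi)|\le Co_l\|\varphi^*\|_{L^2(O_l\cap\Omega)}$.
Summation gives \eqref{osc}.
\end{proof}

\subsection{Averaging along the interface}\label{Sav}

For $n\in\mathcal N$ and $s\in\R$ let
\[
 A_{n,s}=\{j\in\Z^d:\ j\cdot n+s<-a\}.
\]
For $\tau\perp n$, let $U_{n,s}=U_{n,s}[\tau]$ be the Stokes flow past the grains
$A_{n,s}+Y_s$ which behaves like $(y\cdot n)_+\tau$ at infinity. It is constructed
in Proposition \ref{PU}. We often use the bound
\begin{equation}\label{strip}
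 \sum_{j\in\Z^d,\ |j\cdot n|\le\Lambda}\jp j^{-d+\delta}\min\big(1,\jp j/L\big)\le CL^{-1+\delta},\qquad L\ge1 .
\end{equation}

A \emph{layer density} is a vector $\alpha(y;T,n,t)$, defined for $y\in\R^d$ and
$T\subset\Z^d$, with the following properties.
\begin{itemize}
\item It is a polynomial in $(n,t)$ with bounded measurable coefficients.
\item $\alpha(y+k;T+k,n,t)=\alpha(y;T,n,t)$ for $k\in\Z^d$.
\item For $y\in Y$ it depends on $T$ only through the intersection of $T$ with a
fixed ball. It vanishes if $T$ contains none, or all, of the lattice points of
that ball.
\end{itemize}
Its mean per unit area is the polynomial $\mm(t)=\mm(t;n,\tau)$ defined by
\begin{equation}\label{mean}
 G(s,t)=\int_Y\alpha(y;A_{n,s},n,t+y\cdot n)\cdot U_{n,s}[\tau]\,dy,\qquad
 \mm(t)=\int_\R G(s,s+t)\,ds .
\end{equation}
Note that $G(s,t)=0$ for $|s|\ge\Lambda$. For bounded $t,\tau,\tau'$ we have
\begin{equation}\label{holder}
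 |\mm(t;n,\tau)-\mm(t;n',\tau')|\le C\big(|n-n'|+|\tau-\tau'|\big)^{1-\delta}.
\end{equation}
Indeed, apply Proposition \ref{Pcomp} with $1/L=|n-n'|+|\tau-\tau'|$ and integrate
over $|s|\le\Lambda$. A point $j$ with $|j|\le L$ lies in
$A_{n,s}\triangle A_{n',s}$ only if $|j\cdot n|\le C$, and then only for a set of
$s$ of measure at most $|j|/L$. This also controls the change of $\alpha$, so
\eqref{strip} gives \eqref{holder}.

\begin{proposition}\label{Pav}
Assume {\rm(H)}. Let $\alpha$ be a layer density whose mean is affine in $t$,
$\mm=\mm_0(n,\tau)+t\,\mm_1(n,\tau)$. Then for all $\phi\in H^1(\Omega)$,
\[
 \Big|\frac1\ep\int_{\cL}\alpha(y;A,n,h)\cdot V\,\phi\,dx
 -\int_\Sigma\big(\mm_0(n,\sigma)+\dd\,\mm_1(n,\sigma)\big)\phi\,dS\Big|
 \le C\ep^{1/2-\delta}\|\phi\|_{H^1(\Omega)} .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: localization.} Let $\|\phi\|_{H^1}=1$. Mollify the trace of $\phi$ on
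$\Sigma$ at the scale $\ep$ and extend it as a constant along the normals. This
changes $\phi$ by $O(\sqrt\ep)$ in $L^2(\Sigma)$ and by $O(\ep)$ in $L^2(\cL)$.
Passing to cell averages also changes $\phi$ by $O(\ep)$ in $L^2(\cL)$. By
\eqref{ap}, $\|V\|_{L^2(\cL)}\le C\sqrt\ep$. At the cost $C\sqrt\ep$ we may therefore
assume that $\phi$ is constant along the normals, that
\begin{equation}\label{phi}
 \|\phi\|_{H^{1/2}(\Sigma)}+\sqrt\ep\,\|\phi\|_{H^1(\Sigma)}\le C,
\end{equation}
and that the first term in the proposition is
\[
 \ep^{d-1}\sum_{|h(k)|\le\Lambda}G_k\int_{k+Y}\phi\,dy,\qquad
 G_k=\int_{k+Y}\alpha(y;A,n,h)\cdot V\,dy .
\]

From now on we work in the variable $y$. Let $L$ be a power of two with
$\ep^{-1/2}\le L<2\ep^{-1/2}$. Cover $\Gamma$ by patches
$\Gamma_P=\Gamma\cap B(z_P,L)$, $z_P\in\Gamma$, with bounded overlap. Take a
subordinate partition of unity $\vartheta_P$ with $|\nabla\vartheta_P|\le C/L$,
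constant along the normals. Put $\psi_P=\vartheta_P\phi$ and
$[\psi_P]=\|\psi_P\|_{L^1(\Gamma)}+L\|\nabla\psi_P\|_{L^1(\Gamma)}$. Let $\phi_P$ be
the mean of $\phi$ on $\Gamma_P$. From \eqref{phi}, using the Gagliardo form of the
$H^{1/2}$ norm, we get
\begin{equation}\label{patch}
 \ep^{d-1}\sum_P[\psi_P]\le C,\qquad
 \ep^{d-1}\sum_P\|\phi-\phi_P\|^2_{L^2(\Gamma_P)}\le C\sqrt\ep .
\end{equation}
On the patch $P$ we freeze $n=n(z_P)$ and $\tau=\sigma(z_P)$, and we write
$\psi=\psi_P$.

\emph{Step 2: an affine formula for $G$.} Let $t$ be bounded and
$-\Lambda\le s<s'\le\Lambda$. By \eqref{lip},
\[
 |G(s,t)-G(s',t)|\le C\sum_{j:\ s<-a-j\cdot n\le s'}\jp j^{-d+\delta}.
\]
So $G(\cdot,t)$ is right continuous and of bounded variation. Its derivative is
dominated by a finite atomic measure with atoms at the points $-a-j\cdot n$. If
several $j$ give the same atom, we share the jump among them in proportion to
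$\jp j^{-d+\delta}$. Thus $G(s,t)=\sum_jc_j(t)1_{A_{n,s}}(j)$, where the $c_j$ are
polynomials of bounded degree, with coefficients $O(\jp j^{-d+\delta})$, which
vanish unless $|j\cdot n|\le C$. Since $G(-\Lambda,t)=0$, we have $\sum_jc_j=0$.
Consequently
\begin{equation}\label{affine}
 G(s,t)=\sum_jc_j(t)\big(1_{A_{n,s}}(j)-1_{A_{n,s}}(0)\big),\qquad
 \mm(t)=\sum_j\int_{-a}^{-a-j\cdot n}c_j(s+t)\,ds .
\end{equation}

\emph{Step 3: the same formula for $A$.} For $k\in B(z_P,2L)$ put
\[
 G'_k=\sum_{|j|\le L}c_j(h(k))\big(1_A(k+j)-1_A(k)\big).
\]
Both $G_k$ and $G_k'$ vanish unless $|h(k)|\le C$. For these $k$ take $s_k$ from
Lemma \ref{Lmis}. Let $e_k$ be the sum of $\jp j^{-d+\delta}$ over
$j\in(A-k)\triangle A_{n,s_k}$, $|j|\le L$. Then $e_k\le C$ and
$\sum_ke_k\le CL^{d-2+2\delta}$. We compare $G_k$ with $G(s_k,h(k))$ by
\eqref{split} and Proposition \ref{Pcomp}. We compare $G(s_k,h(k))$ with $G'_k$ by
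\eqref{affine} and \eqref{strip}. The result is
\[
 |G_k-G'_k|\le C\big(L^{-1+\delta}+\|u^b\|_{L^2(k+Y)}+e_k\big).
\]
Multiply by $\ep^{d-1}\int_{k+Y}|\psi|$ and sum over $k$ and $P$. The first two
terms contribute $O(\ep^{1/2-\delta})$, by \eqref{split} and \eqref{poinc}. For the
third, the Cauchy--Schwarz inequality gives
\[
 \sum_ke_k\int_{k+Y}|\psi|\le CL^{-1+2\delta}\|\phi\|_{L^1(\Gamma_P)}
 +CL^{(d-2)/2+\delta}\|\phi-\phi_P\|_{L^2(\Gamma_P)} .
\]
There are $O((\ep L)^{1-d})$ patches. By \eqref{patch} the total is at most
$C(L^{-1+2\delta}+L^{-1/2+\delta}\ep^{1/4})\le C\ep^{1/2-\delta}$. So we may replace
$G_k$ by $G'_k$.

\emph{Step 4: summation by parts.} For a polynomial $c$, let $\tilde c$ be the
unique polynomial with $\int_Y\tilde c(t+y\cdot n)\,dy=c(t)$. The map
$c\mapsto\tilde c$ commutes with translations and fixes affine functions. Since
$\mm$ is affine, its formula in \eqref{affine} remains true with $\tilde c_j$ in
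place of $c_j$. Evaluating it at $0$, and differentiating it, we find
\begin{equation}\label{sums}
 \sum_j\int_{-a}^{-a-j\cdot n}\tilde c_j(s)\,ds=\mm_0,\qquad
 \sum_j\big(\tilde c_j(t-j\cdot n)-\tilde c_j(t)\big)=\mm_1\quad\text{for all }t .
\end{equation}
Let $|j|\le L$ and $|j\cdot n|\le C$. Near the patch,
$h(y\pm j)=h(y)\pm j\cdot n+O(|j|/L)$. In particular, a segment $[y,y\pm j]$
starting in the layer stays at bounded height. Hence the following relations
hold with errors $O(\jp j^{1-d+\delta}L^{-1}[\psi])$:
\begin{align*}
 \sum_kc_j(h(k))&\big(1_A(k+j)-1_A(k)\big)\int_{k+Y}\psi
 \simeq\int\psi\,\tilde c_j(h)\big(\chi(y+j)-\chi(y)\big)dy\\
 &\simeq\int_\Gamma\psi\,dS\int_{-a}^{-a-j\cdot n}\tilde c_j(s)\,ds
 +\int\psi\,\cD\,\big(\tilde c_j(h-j\cdot n)-\tilde c_j(h)\big)dy .
\end{align*}
The first relation uses Poincar\'e's inequality for $\psi$ on each cell. For the
second we write $\chi=1_{\{h<-a\}}+\cD$. The first part is computed in normal
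coordinates, whose Jacobian is $1+O(\ep)$. In the second part we move the
translation from $\cD$ to $\psi\,\tilde c_j(h)$.

Now sum over $|j|\le L$ and use \eqref{strip} and \eqref{sums}:
\[
 \sum_kG'_k\int_{k+Y}\psi=\int_\Gamma(\mm_0+\dd\,\mm_1)\psi\,dS+O\big(L^{-1+\delta}[\psi]\big).
\]
By \eqref{holder} we may unfreeze $n$ and $\tau$ with an error of the same size.
Summation over $P$ and \eqref{patch} finish the proof.
\end{proof}

\begin{remark}\label{Rflat}
If $\Sigma=\{x_d=0\}$ in the cylinder, the proposition holds with $\delta=0$. In
this case Proposition \ref{Pcomp} applies with $L=c/\ep$, $s=h(k)$, $\tau$ the
value of $\sigma$ at the projection of $k$, and an empty sum. So
$G_k=G(h(k),h(k))+O(\ep^{3/4}+\|u^b\|_{L^2(k+Y)})$. The computation of Step 4 is
exact on a vertical column of cells. It shows that the main terms in a column
add up to $\mm_0+\dd\,\mm_1$.
\end{remark}

\subsection{Justification of the slip law}

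Let $\eta$ be a mollification of $1_Y$ at a small fixed scale. Then
$\sum_{k\in\Z^d}\eta(\cdot-k)=1$, $\eta=1$ near $Y_s$, and $\eta=0$ near all other
grains. For $T\subset\Z^d$ put $\eta_T=\sum_{k\in T}\eta(\cdot-k)$.

\begin{proof}[Proof of Theorem \ref{Tslip}]
Let $\eta^+=\eta_{T^+}$, where $T^+=T+(\Z^d\cap[-J,J]^d)$. We fix $J$ so large that
$\eta^+=1$ at heights between $0$ and $2$, both for $T=A$ and for $T=A_{n,s}$; in the
latter case the height is $y\cdot n+s$. For $e\in\R^d$ define the layer density
\begin{gather*}
 \alpha^e=(q\cdot e)\,n-(q\cdot n)\,e-(n\cdot e)\nabla\eta^+,\\
 q=\nabla\eta^++2(n\cdot\nabla\eta^+)n+2t\,(\nabla^2\eta^+)n+t\,(\Delta\eta^+)n+\tfrac12t^2\nabla\Delta\eta^+ .
\end{gather*}
At $t=h$, the vector $q$ is $\nabla\Delta(\frac12h^2\eta^+)$ computed as if
$\nabla h=n$ were constant.

Let $\phi$ be a smooth vector field. In the variable $y$, define on $\{h>0\}$
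\[
 \Phi_l=\partial_m\big(\tfrac12h^2\eta^+(\phi_ln_m-n_l\phi_m)\big).
\]
This field is solenoidal and supported in $\cL$. On $\Gamma$ we have $\Phi=0$ and
$\partial_n\Phi=\phi_{\rm tan}$. Green's formula and $\dv V=0$ give
\[
 \int_\Gamma V\cdot\phi_{\rm tan}=-\int_{h>0}(V\cdot\Delta\Phi+\ep f\cdot\Phi),\qquad
 \int_\Gamma(V\cdot n)(\phi\cdot n)=-\int_{h>0}V\cdot\nabla(\eta^+\phi\cdot n).
\]
We add these identities and collect the terms in which no derivative falls on
$\phi$ or $n$:
\begin{equation}\label{trace}
 \int_\Gamma V\cdot\phi=\int_\cL\phi_i\,\alpha^{e^i}(y;A,n,h)\cdot V\,dy
 +O\Big(\int_\cL(1+|V|)\Big(\ep|\phi|+\sum_{i=1}^3|\nabla_y^i\phi|\Big)dy\Big).
\end{equation}

The same computation applies to $U_{n,s}$, with $h=y\cdot n+s+t$, $-1<t<0$, and
without the terms containing $\ep$. Apply it to $U_{n,-z\cdot n}(\cdot+z)$, with
$\phi$ equal to $e$ times a tangential cut-off at the scale $R$. Integrate over
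$z\in Y$, divide by $R^{d-1}$ and let $R\to\infty$. By \eqref{Ubd}, \eqref{bar} and
Lemma \ref{LM}, the mean of $\alpha^e$ is
\[
 \mm(t)=e\cdot\overline U(-t)=e\cdot(M(n)\tau-t\tau).
\]
As $\mm$ is a polynomial, this holds for all $t$. In particular $M$ is H\"older
continuous, by \eqref{holder}.

Take a field of norm one in $H^{1/2}(\Sigma)^d$, extend it to $H^1$, and let $\phi$
be its mollification at the scale $\ep$. The trace changes by $O(\sqrt\ep)$ in
$L^2(\Sigma)$, while $\|V\|_{L^2(\Sigma)}\le C$. Also
$\|\nabla_y^i\phi\|_{L^2(\Omega)}\le C\ep$ for $i=1,2,3$. Hence the error in
\eqref{trace}, multiplied by $\ep^{d-1}$, is $O(\sqrt\ep)$. Proposition \ref{Pav}
now gives \eqref{s1}.

Problem \eqref{BJS} corresponds to the coercive form
$\int_{\Omega_1}\nabla u:\nabla\varphi+\ep^{-1}\int_\Sigma M^{-1}u\cdot\varphi$ on
solenoidal fields which are tangential on $\Sigma$ and vanish on
$\partial\Omega_1\setminus\Sigma$. Let $v^1\in H^1(\Omega_1)^d$ be such a field with
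trace $M(n)\sigma\in H^{1/2}(\Sigma)^d$. For $r=u^{eff}-v^0-\ep v^1$ the form equals
$-\ep\int\nabla v^1:\nabla\varphi$. Taking $\varphi=r$, we get
\begin{equation}\label{robin}
 \|u^{eff}-\ep M(n)\sigma\|_{L^2(\Sigma)}\le C\ep^{3/2}.
\end{equation}
By duality with $H^2$ regularity, an $H^1$ solution of the homogeneous Stokes
system in $\Omega_1$ is bounded in $L^2(\Omega_1)$ by its $H^{-1/2}(\partial\Omega_1)$
norm. Applied to $v^\ep-u^{eff}$, this gives \eqref{s2}. The remaining assertions
follow from Proposition \ref{Pdis}.
\end{proof}

\subsection{Justification of the pressure jump and of Darcy's law}\label{Spr}

The periodic field $z=w^i-Ke^i$ is solenoidal and has mean zero. Put
$\Psi^i_{lm}=\partial_m\Delta^{-1}z_l-\partial_l\Delta^{-1}z_m$. This matrix is
antisymmetric, periodic, of class $H^2$, and smooth away from the grains. It
satisfies $z_l=\partial_m\Psi^i_{lm}$. For $T\subset\Z^d$ let
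\[
 W^i_T=Ke^i+\dv(\eta_T\Psi^i),\qquad r^i_T=-\Delta W^i_T+\nabla(\eta_T\pi^i)-\eta_Te^i ,
\]
with $r_T^i=0$ on the grains. The field $W_T^i$ is solenoidal. It equals $w^i$ where
$\eta_T\equiv1$ and $Ke^i$ where $\eta_T\equiv0$. In both regions $r^i_T$ vanishes, so
it is smooth and bounded. For compactly supported $\varphi\in H^1$ vanishing on
$T+Y_s$,
\begin{equation}\label{Weq}
 \int\big(\nabla W_T^i:\nabla\varphi-\eta_T\pi^i\dv\varphi\big)dy=\int(\eta_Te^i+r_T^i)\cdot\varphi\,dy .
\end{equation}

Consider the layer density $\alpha=n_ir_T^i-t\nabla\eta_T$. In the notation
\eqref{bar}, the coefficient of $t$ in its mean is
\[
 \mm_1=-\int_\R\overline{\dv(\eta_{A_{n,s}}U_{n,s})}\,dt=\lim_{t\to-\infty}\overline U(t)\cdot n=0,
\]
by Lemma \ref{LM}. This is why the discrepancy does not enter the pressure law.
With the mean $\mm_0$ of this density we define
\begin{equation}\label{defb}
 b(n)\cdot\tau=\frac{\mm_0(n,\tau)-\tau\cdot Kn}{n\cdot Kn},\qquad\tau\perp n .
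\end{equation}
By \eqref{holder}, $b$ is H\"older continuous with every exponent less than one.
So the Dirichlet datum in \eqref{Darcy} belongs to $H^{1/2}(\Sigma)$.

\begin{proof}[Proof of Theorem \ref{Tpress}]
\emph{Step 1: the test field.} Let $\|g\|_{L^2(\Omega_2)}=1$, and let
$\zeta\in H^2(\Omega_2)$ solve
\[
 \dv(K\nabla\zeta)=g\ \text{ in }\Omega_2,\qquad \zeta=0\ \text{ on }\Sigma,\qquad
 K\nabla\zeta\cdot\nu=0\ \text{ on }\partial\Omega_2\setminus\Sigma .
\]
Extend $\zeta$ in $H^2$, with support close to $\overline\Omega_2$. Let $\zeta^\ep$ be
its convolution with an even mollifier at the scale $\ep$. Let $\theta$ be a
smooth cut-off with $|\nabla\theta|\le C/\ep$, equal to $0$ within distance
$3\sqrt d\,\ep$ of $\partial\Omega$ and to $1$ beyond twice that distance. Put
\[
 \xi=\theta\nabla\zeta^\ep,\qquad \Phi=W_A^i(y)\,\xi_i(x).
\]
Then $\Phi$ is a test function for \eqref{micro}. We redefine $\eta_A$ to be $1$ in
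$\cW$, which does not change $\Phi$.

We write $\approx$ for equality up to $C\sqrt\ep\,\Theta$. Let $F(y)$ be any
function which is uniformly bounded in $L^2$ on the cells. Thanks to the
mollification,
\begin{equation}\label{xi}
 \|F\nabla\xi\|_{L^2(\Omega\setminus\cW)}\le C,\qquad\|F\nabla\xi\|_{L^2(\cW)}\le C\ep^{-1/2}.
\end{equation}
Together with \eqref{ap} and \eqref{deep}, this gives
\begin{equation}\label{negl}
 \int_{\Omega_2\cup\cL}|F|\,|\nabla\xi|\,\big(|\nabla v^\ep|+\ep^{-1}|v^\ep|+\ep\big)\approx0 .
\end{equation}

\emph{Step 2: proof of \eqref{p1}.} We evaluate each term of
$\int p^\ep\dv\Phi=\int\nabla v^\ep:\nabla\Phi-\int f\cdot\Phi$. By antisymmetry,
\[
 \dv\Phi=\dv(K\nabla\zeta)+\dv\varphi,\qquad
 \varphi=K(\xi-\nabla\zeta)+\ep\,\eta_A(\Psi^i)^T\nabla\xi_i .
\]
Here $\varphi\cdot\nu=0$ on $\partial\Omega$, and $\varphi^*$ obeys the two bounds in
\eqref{xi}. So \eqref{osc} and \eqref{ap} give
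\begin{equation}\label{t1}
 \int_\Omega p^\ep\dv\Phi\approx\int_{\Omega_2}p^\ep g+\int_{\Omega_1}p^0\dv(K\nabla\zeta).
\end{equation}
An integration by parts in the term containing $\Psi^i$ gives
\begin{equation}\label{t2}
 \int_\Omega f\cdot\Phi\approx\int_\Omega f\cdot K\nabla\zeta .
\end{equation}
Next, $\nabla\Phi=W_A^i\otimes\nabla\xi_i+\ep^{-1}\xi_i\nabla_yW^i_A$, and
$W_A^i=Ke^i$ in $\Omega_1\setminus\cL$. By \eqref{negl} and \eqref{ap},
\begin{equation}\label{t3}
 \int_\Omega\nabla v^\ep:(W_A^i\otimes\nabla\xi_i)\approx\int_{\Omega_1}\nabla v^0:\nabla(K\xi)
 \approx\int_{\Omega_1}\nabla v^0:\nabla(K\nabla\zeta).
\end{equation}
In the last step we integrated by parts and used that $\xi-\nabla\zeta$ is
$O(\sqrt\ep)$ in $L^2(\Omega_1)$ and in $L^2(\Sigma)$.

For the remaining term we use \eqref{Weq} with the test function $\xi_iv^\ep$. All
terms containing $\nabla\xi$ are covered by \eqref{negl}. Thus
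\[
 \frac1\ep\int\xi_i\nabla v^\ep:\nabla_yW^i_A\approx\frac1{\ep^2}\int(\eta_A\xi+\xi_ir_A^i)\cdot v^\ep
 \approx\frac1\ep\int_\cL\Big(\xi_ir^i_A-\frac{\zeta^\ep}\ep\nabla_y\eta_A\Big)\cdot V .
\]
In the second step we removed $\theta$ by \eqref{deep} and then used $\dv v^\ep=0$.
Since $\zeta\in H^2$ vanishes on $\Sigma$, both $\xi-n\,\partial_n\zeta$ and
$\zeta^\ep/\ep-h\,\partial_n\zeta$ are $O(\ep)$ in $L^2(\cL)$. Hence, by Proposition
\ref{Pav},
\begin{equation}\label{t4}
 \frac1\ep\int\xi_i\nabla v^\ep:\nabla_yW^i_A\approx\frac1\ep\int_\cL\alpha(y;A,n,h)\cdot V\,\partial_n\zeta
 =\int_\Sigma\mm_0(n,\sigma)\,\partial_n\zeta+O(\ep^{1/2-\delta}).
\end{equation}

Green's formula for $\{v^0,p^0\}$ reads
\[
 \int_{\Omega_1}\big(\nabla v^0:\nabla(K\nabla\zeta)-p^0\dv(K\nabla\zeta)-f\cdot K\nabla\zeta\big)
 =\int_\Sigma(p^0n-\sigma)\cdot Kn\;\partial_n\zeta .
\]
Combining it with \eqref{t1}--\eqref{t4} and \eqref{defb}, we obtain
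\[
 \int_{\Omega_2}p^\ep g=\int_\Sigma(p^0+b(n)\cdot\sigma)(n\cdot Kn)\,\partial_n\zeta
 -\int_{\Omega_2}f\cdot K\nabla\zeta+O(\ep^{1/2-\delta}+\sqrt\ep\,\Theta).
\]
By \eqref{Darcy}, the explicit terms on the right equal $\int_{\Omega_2}p^Dg$. Take
the supremum over $g$. Since $\Theta\le C+\|p^\ep-p^D\|_{L^2(\Omega_2)}$, the last
error can be absorbed, and \eqref{p1} follows. In particular $\Theta\le C$.

\emph{Step 3: proof of \eqref{p2}.} The field $F=f-\nabla p^D$ is smooth inside
$\Omega_2$. Put $r=v^\ep-\ep^2w^iF_i$ and $\varpi=p^\ep-p^D-\ep\pi^iF_i$. Let
$\vartheta\in C_0^\infty(\Omega_2)$ be equal to $1$ on $\Omega'$, and let
$\varphi=\vartheta^2r$. The cell problems and \eqref{poinc} give
\[
 \Big|\int\nabla r:\nabla\varphi-\int\varpi\dv\varphi\Big|\le C\ep^2\|\nabla\varphi\|_{L^2}.
\]
Since $\dv(KF)=0$, we have $\dv r=-\ep^2(w^i-Ke^i)\cdot\nabla F_i$, and $w^i-Ke^i$ has
mean zero on each cell. By the proof of Lemma \ref{Lap}, $\varpi$ differs from its
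cell averages by $O(\ep)$ in $L^2_{loc}(\Omega_2)$. Hence
$\int\vartheta^2\varpi\dv r=O(\ep^3)$. Also $r=O(\ep^2)$ and
$\varpi=O(\ep^{1/2-\delta})$ in $L^2_{loc}(\Omega_2)$. So $X=\|\nabla(\vartheta r)\|_{L^2}$
satisfies $X^2\le C\ep^{3/2-\delta}X+C\ep^3$, and \eqref{poinc} gives \eqref{p2}.

\emph{Step 4: proof of \eqref{p3}.} Suppose that
$\|p^\ep-P\|_{L^2(\Omega_2)}=o(\sqrt\ep)$ along a sequence. There are at least
$c\ep^{1-d}$ cells $k+Y$ in $\Omega_2\cap\cL$ lying under points where $|\sigma|\ge c$.
By the assumption and \eqref{split}, the mean over these cells of
\[
 \inf_{c'}\int_{k+Y}|p^\ep-c'|^2dy+\int_{B(k,\ep^{-1/d})}|\nabla_yu^b|^2dy
\]
tends to zero. Choose the best cell and move it to the origin. By Lemma
\ref{LG}(b) and the uniqueness in Proposition \ref{PU}, a subsequence of $V$
converges weakly in $H^1_{loc}$ to a boundary layer $U=U_T[\tau]$ with some normal
$n$ and $\tau\ne0$. Its pressure is constant on an open set. The pressure is
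harmonic, so it is constant in the whole connected fluid domain. Thus $U$ is
harmonic there.

Let $e\perp\tau$. The function $w=|U\cdot e|$ is subharmonic in $\R^d$. By
\eqref{Ubd} it is $O(\jp y^{1/2})$, and it is bounded on $\{y\cdot n=0\}$. By the
Phragm\'en--Lindel\"of principle in the two half-spaces, $\sup w$ equals the
supremum over this plane. Every ball of radius $\Lambda$ centred on the plane
contains a grain, on which $w=0$. The mean value inequality gives
$\sup w\le(1-c)\sup w$, so $w=0$. Hence $U$ is parallel to $\tau$, and $\dv U=0$
gives $\partial_\tau U=0$. Then $U$ vanishes on every line of direction $\tau$ which
meets a grain. By analyticity $U=0$, which contradicts \eqref{Ubd}.
\end{proof}

\section{Appendix 1: Navier's boundary layer for an arbitrary normal}

We work in the variable $y$. For an open set $D$ and $T\subset\Z^d$, let $\cV(D,T)$
be the space of solenoidal fields in $H^1_0(D)^d$ which vanish on $T+Y_s$. Its
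scalar product is $(u,\varphi)=\int\nabla u:\nabla\varphi$. An \emph{unforced flow} in
$D$ is a solenoidal field in $H^1_{loc}(D)^d$ which vanishes on $T+Y_s$ and is
orthogonal to the compactly supported elements of $\cV(D,T)$.

We call $T$ \emph{$\kappa$-flat} in a ball if there is a graph through the centre,
with Lipschitz constant at most $\kappa$ in some orthonormal frame, with the
following property. Within the ball, $T$ contains all lattice points lying more
than $\Lambda$ below the graph, and none lying more than $\Lambda$ above it.

\begin{lemma}\label{Ldec}
Given $\delta$ and $\Lambda$, there are $\kappa>0$ and $C$ such that the following
holds. If $T$ is $\kappa$-flat in $B_R$ and $u$ is an unforced flow in $B_R$, then
\[
 \|\nabla u\|_{L^2(B_r)}\le C(r/R)^{d/2-\delta}\|\nabla u\|_{L^2(B_R)},\qquad1\le r\le R .
\]
\end{lemma}

\begin{proof}
Consider any sequence with $R\to\infty$ and $\kappa\to0$. Rescale $B_R$ to $B_1$, so
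that the cells have size $\lambda=1/R$, and normalize
$\|\nabla u\|_{L^2(B_1)}=1$. We claim that
\begin{equation}\label{claim}
 \limsup\int_{B_\theta}|\nabla u|^2\le C_0\theta^d\qquad(0<\theta<1/8),
\end{equation}
with $C_0$ independent of $\theta$ and of the sequence. Granting this, fix $\theta$
with $C_0\theta^d<\theta^{d-2\delta}$. By contradiction,
$\|\nabla u\|_{L^2(B_{\theta R})}\le\theta^{d/2-\delta}\|\nabla u\|_{L^2(B_R)}$ for all
small $\kappa$ and large $R$. Iteration gives the lemma.

To prove \eqref{claim} we pass freely to subsequences. The graphs converge to a
plane. Let $B^+$ and $B^-$ be the parts of $B_{1/2}$ above and below the graph. The
functional $(u,\mathcal R\varphi)$ vanishes on solenoidal
$\varphi\in H^1_0(B_{1/2})^d$. It therefore equals $\int q\dv\varphi$ for some
$q\in L^2(B_{1/2})$ with $\int_{B^+}q=0$. Moreover
\[
 \Big|\int q\dv\varphi\Big|\le C\|\nabla\varphi\|_{L^2}+C\lambda^{-1}\|\varphi\|_{L^2(\lambda(T+Y))}.
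\]
For $\varphi\in H^1_0(B^+)^d$ the last term is at most $C\|\nabla\varphi\|_{L^2}$, by
Poincar\'e's inequality in a strip of width $C\lambda$. The domains $B^+$ are
uniformly star-shaped with respect to a ball, so $\|q\|_{L^2(B^+)}\le C$.

The same estimate shows that $\nabla(\lambda q)$ is the sum of a term which is
$O(\lambda)$ in $H^{-1}(B_{1/2})$ and a term bounded in $L^2$. By Ne\v cas'
inequality, $\lambda q\to P_0$ strongly in $L^2(B_{1/2})$, with
$\|\nabla P_0\|_{L^2(B_{1/2})}\le C$ and $P_0=0$ in the upper half-ball.

By Poincar\'e's inequality, $\lambda^{-1}u1_{B^-}$ is bounded in $L^2$. Hence
$u\to u_0$ weakly in $H^1$ and strongly in $L^2$, and $u_0=0$ in the lower
half-ball. In the upper half-ball, $u_0$ and the weak limit of $q1_{B^+}$ solve
the Stokes system. In the lower half-ball, Tartar's test functions
$\vartheta\,w^i(\cdot/\lambda)$ \cite{Ta} show that
$\lambda^{-1}u\rightharpoonup-K\nabla P_0$, and this field is solenoidal. Both $u_0$
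and $P_0$ vanish on the plane.

For $\vartheta\in C_0^\infty(B_{1/2})$, testing with $\vartheta u$ gives
$\int\vartheta|\nabla u|^2=\int(qu-(\nabla u)^Tu)\cdot\nabla\vartheta$. On $B^-$ we
write $qu=(\lambda q)(\lambda^{-1}u)$. Each product on the right then has one
strongly and one weakly convergent factor. Passing to the limit and using the
limit equations, we find
\[
 \lim\int\vartheta|\nabla u|^2=\int\vartheta\big(|\nabla u_0|^2+K\nabla P_0\cdot\nabla P_0\big).
\]
By boundary regularity for the two Dirichlet problems,
$|\nabla u_0|+|\nabla P_0|\le C$ in $B_{1/4}$. This proves \eqref{claim}.
\end{proof}

Let $\mathcal T(n)$ be the family of sets $T\subset\Z^d$ with
$\{j\cdot n<-\Lambda\}\subset T\subset\{j\cdot n<\Lambda\}$. The next lemma covers two
situations. In the \emph{physical} one, $D$ is $\Omega$ in the variable $y$, $T=A$,
and $R=1/\ep$. In the \emph{flat} one, $T\in\mathcal T(n)$, $D$ is a ball of large
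radius $R$ centred in $Y$, and $\Gamma$ is the part of a plane $\{y\cdot n=t\}$,
$|t|\le C$, inside the concentric ball of radius $R/2$.

In both situations, let $z$ and $z'$ be points at bounded distance from $\Gamma$.
Lemma \ref{Ldec} applies in $B(z,cR)$, and $|\Gamma\cap B(z,r)|\le Cr^{d-1}$. For
$\varphi\in\cV(D,T)$, Poincar\'e's inequality gives
$\|\varphi\|_{H^1(B(z,\Lambda))}\le C\|\nabla\varphi\|_{L^2(B(z,C))}$ and
$\|\varphi\|_{L^2(\Gamma)}\le C\|\nabla\varphi\|_{L^2}$.

\begin{lemma}\label{LG}
{\rm(a)} Let $F$ be supported in $B(z,\Lambda)$, with $\|F\|_{L^2}\le1$. Let
$g\in\cV(D,T)$ and $g^r\in\cV(B(z,r),T)$ represent the functional
$\int F\cdot\varphi$, where $C\le r\le cR$. Then
\[
 \|g\|_{H^1(B(z',\Lambda))}\le C\jp{z-z'}^{-d+\delta},\qquad
 \|g-g^r\|_{H^1(B(z',\Lambda))}\le Cr^{-d+\delta}\ \text{ if }|z-z'|\le r/2 .
\]
{\rm(b)} Let $u\in\cV(D,T)$ represent $\int_\Gamma\sigma\cdot\varphi$, where
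$|\sigma|\le C$. Then
\[
 \|u\|_{H^1(B(z,\Lambda))}\le C,\qquad\|\nabla u\|_{L^2(B(z,r))}^2\le Cr^{d-1}\quad(r\ge1).
\]
\end{lemma}

\begin{proof}
(a) The difference $g-g^r$ is orthogonal to $g^r$ and unforced in $B(z,r)$. By
Lemma \ref{Ldec},
\[
 \|\nabla(g-g^r)\|^2_{L^2(D)}=\int F\cdot(g-g^r)\le Cr^{-(d-\delta)/2}\|\nabla(g-g^r)\|_{L^2(D)} .
\]
Thus $\|\nabla(g-g^r)\|_{L^2(D)}\le Cr^{-(d-\delta)/2}$. This also bounds $\nabla g$
outside $B(z,r)$. Apply Lemma \ref{Ldec} once more at $z'$, to $g$ in a ball of
radius $c|z-z'|$ and to $g-g^r$ in a ball of radius $r/2$. This gives both
estimates.

(b) The part of the force in $B(z,2r)$ produces a flow of energy $O(r^{d-1})$. The
part in a dyadic annulus of radius $r'\ge2r$ produces a flow of energy
$O(r'^{\,d-1})$ which is unforced in $B(z,r')$. By Lemma \ref{Ldec}, the norm of its
gradient in $L^2(B(z,r))$ is at most $C(r/r')^{d/2-1/4}r'^{\,(d-1)/2}$. These bounds
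add up to $Cr^{(d-1)/2}$.
\end{proof}

\begin{proposition}\label{PU}
Let $T\in\mathcal T(n)$, $\tau\perp n$ and $|\tau|\le C$. There is an unforced flow
$U_T=U_T[\tau]$ in $\R^d$ such that, for $|z\cdot n|\le\Lambda$ and $r\ge1$,
\begin{equation}\label{Ubd}
 \|U_T\|_{H^1(B(z,\Lambda))}\le C,\qquad
 \int_{B(z,r)}\big|\nabla\big(U_T-(y\cdot n)_+\tau\big)\big|^2\le Cr^{d-1}.
\end{equation}
It is the only unforced flow satisfying the second bound at $z=0$ with some
constant. For $T,T'\in\mathcal T(n)$,
\begin{equation}\label{lip}
 \|U_T-U_{T'}\|_{L^2(Y)}\le C\sum_{j\in T\triangle T'}\jp j^{-d+\delta}.
\end{equation}
\end{proposition}

\begin{proof}
For uniqueness, apply Lemma \ref{Ldec} to the difference of two such flows and
let $R\to\infty$. For existence, take any plane $\{y\cdot n=t\}$, $|t|\le C$, lying
above all grains. Let $\beta^R$ be the flow of Lemma \ref{LG}(b) in the flat
situation, with $\sigma=\tau$. If $\beta$ is a weak limit point as $R\to\infty$, then
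$\beta+(y\cdot n-t)_+\tau$ is unforced and satisfies \eqref{Ubd}. By uniqueness, the
whole family converges and the result does not depend on $t$.

Let $T'=T\cup\{j\}$, and take a plane above the grains of $T'$. Let $\mathsf P$ be
the orthogonal projection of $\cV(D,T)$ onto $\cV(D,T')$. The approximation for
$T'$ is $\mathsf P\beta^R$. For $\varphi\in\cV(D,T)$ we have
$\varphi-E_j\varphi\in\cV(D,T')$, so
$\|\nabla(\varphi-\mathsf P\varphi)\|_{L^2}\le C\|\varphi\|_{H^1(j+Y)}$. With $F$ and $g$
as in Lemma \ref{LG}(a) and $z=0$,
\[
 \Big|\int F\cdot(\beta^R-\mathsf P\beta^R)\Big|=\big|(g-\mathsf Pg,\ \beta^R-\mathsf P\beta^R)\big|
 \le C\jp j^{-d+\delta}.
\]
Letting $R\to\infty$ gives \eqref{lip} for one grain, and hence for finitely many.
If $T_i\to T'$ pointwise, then $U_{T_i}\rightharpoonup U_{T'}$ by \eqref{Ubd} and
uniqueness. This gives the general case.
\end{proof}

We write $U_{n,s}=U_{A_{n,s}}$. In the next statement, $(h,T,\sigma,u)$ is one of two
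things. It is either the physical quadruple $(h,A,\sigma,u)$ of \eqref{split},
translated by a lattice vector, and then we require $L\le c/\ep$. Or it is a planar
quadruple $h=y\cdot n'+s'$, $T=A_{n',s'}$, $\sigma=\tau'$,
$u=U_{n',s'}[\tau']-h_+\tau'$, with $n'\in\mathcal N$. In both cases $\Gamma=\{h=0\}$.

\begin{proposition}\label{Pcomp}
Let $n\in\mathcal N$, $\tau\perp n$, $L\ge1$ and $|h(0)|,|s|,|\tau|\le\Lambda$. Suppose
that $|\nabla h-n|\le\Lambda/L$ in $B_L$ and $|\sigma(y)-\tau|\le\Lambda\jp y/L$ on
$\Gamma\cap B_L$. Then
\[
 \|u+h_+\tau-U_{n,s}[\tau]\|_{L^2(Y)}\le CL^{-1+\delta}
 +C\sum_{j\in T\triangle A_{n,s},\ |j|\le L}\jp j^{-d+\delta}.
\]
\end{proposition}

\begin{proof}
We may assume that $L$ is large. Put $h_0=h(0)+y\cdot n$, $\Pi=\{h_0=0\}$ and
$\ell=cL$, with $c$ so small that $|h-h_0|\le c_0/2$ in $B_{3\ell}$. Let $T'$ agree
with $T$ in $B_{2\ell}$ and with $A_{n,h(0)}$ elsewhere. By \eqref{lip} and
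\eqref{strip}, it suffices to show that $u+h_+\tau-U_{T'}$ is $O(L^{-1+\delta})$ in
$L^2(Y)$. The grains of $T'$ lie below $\Pi$. Hence $U_{T'}=\beta+(h_0)_+\tau$, where
$\beta$ is the limit of the flows driven by $\tau$ on $\Pi$. Since $|h-h_0|\le C/L$ on
$Y$, it remains to compare $u$ with $\beta$.

Let $F$ be supported in $Y$, with $\|F\|_{L^2}\le1$. The field $g^\ell$ of Lemma
\ref{LG}(a) is the same for $T$ and $T'$. Let $\Gamma^\ell$ and $\Pi^\ell$ be the parts
of $\Gamma$ and $\Pi$ in $B_{\ell/2}$ which project onto the ball of radius $\ell/4$ in
$n^\perp$. We have $\int F\cdot u=\int_\Gamma\sigma\cdot g$, and likewise for $\beta$; for
a planar surface we use this identity before letting $R\to\infty$. The two bounds
of Lemma \ref{LG}(a) give
\[
 \int F\cdot(u-\beta)=\int_{\Gamma^\ell}\sigma\cdot g^\ell-\int_{\Pi^\ell}\tau\cdot g^\ell+O(L^{-1+\delta}).
\]
Near a point $z\in\Pi^\ell$, the surface $\Gamma^\ell$ is a graph over $\Pi$ of height
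$O(\jp z/L)$ and slope $O(1/L)$. The region between the two surfaces stays at
distance at least $c_0$ from the grains. By interior regularity, $g^\ell$ has
$H^2$ norm $O(\jp z^{-d+\delta})$ in a fixed neighbourhood of that region near $z$.
By the trace theorem, unit pieces of the two integrals at $z$ differ by
$O(L^{-1}\jp z^{1-d+\delta})$. These differences add up to $O(L^{-1+\delta})$.
\end{proof}

By uniqueness, $U_{n,s}(y+k)=U_{n,s+k\cdot n}(y)$ for $k\in\Z^d$. For any family
$F_s$ with this covariance, the function $z\mapsto F_{t-z\cdot n}(z)$ is periodic.
We denote its mean over $Y$ by $\overline F(t)$. Then
\begin{equation}\label{bar}
 \overline F(y\cdot n)=\int_YF_{-z\cdot n}(y+z)\,dz,\qquad
 \overline{\partial_iF}=n_i\overline F{}',\qquad
 \int_\R\overline F\,dt=\int_\R\int_YF_s\,dy\,ds,
\end{equation}
the last identity for integrable families.

\begin{lemma}\label{LM}
We have $\overline U\cdot n\equiv0$. There is a symmetric map $M(n)\ge c_0I$ of
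$n^\perp$ such that
\begin{equation}\label{defM}
 \overline U(t)=M(n)\tau+t\tau\qquad\text{for }t\ge-c_0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bar}, the field $\overline U(y\cdot n)$ is solenoidal, satisfies
\eqref{Ubd}, and solves the Stokes system for $y\cdot n>-2c_0$. So
$\overline U\cdot n$ is constant. By \eqref{Ubd} and Poincar\'e's inequality, the
integral of $|\overline U|^2$ over $B_r\cap\{y\cdot n<0\}$ is $O(r^{d-1})$. Hence the
constant is zero. For $y\cdot n>-2c_0$ the tangential field
$\overline U{}''(y\cdot n)$ is a gradient, so it is constant. Then \eqref{Ubd} forces
$\overline U{}'=\tau$. This gives \eqref{defM} with a linear map $M(n)$.

Let $z\in Y$ and $T=A_{n,-z\cdot n}$. Consider the flows $\beta^R$ in $B(z,R)$ driven
on the disc $\Gamma$ at height $-c_0$. The form
$\int_\Gamma\tau'\cdot\beta^R[\tau]=(\beta^R[\tau],\beta^R[\tau'])$ is symmetric and
nonnegative. The difference $\beta^R-\beta$ is unforced in $B(z,R/2)$. By Lemmas
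\ref{LG}(b) and \ref{Ldec}, its local $H^1$ norm is $O(\jp r^{-1/4})$ at points of
$\Gamma$ at distance $r$ from the rim. So its mean over $\Gamma$ tends to zero,
uniformly in $z$. On $\Gamma$ we have $\beta=U_T$. Divide the form by $|\Gamma|$ and
integrate over $z$. By \eqref{bar} the limit is
$\tau'\cdot\overline U(-c_0)=\tau'\cdot(M(n)-c_0)\tau$, which is therefore symmetric and
nonnegative.
\end{proof}

\section{Appendix 2: Lattice points near the interface}

The first result says that, seen from a typical cell of the layer, $A$ is close to
a half-space array. It is the only place where (H) is used.

\begin{lemma}\label{Lmis}
Assume {\rm(H)}. Let $L$ be a power of two with $\ep^{-1/2}\le L<2\ep^{-1/2}$. Let
$z\in\Gamma$, $n=n(z)$ and $\mathcal K=\{k\in\Z^d\cap B(z,2L):|h(k)|\le\Lambda\}$. There
are numbers $s_k=h(k)+O(1)$ such that
\[
 \sum_{k\in\mathcal K}\ \sum_{j\in(A-k)\triangle A_{n,s_k},\ |j|\le L}\jp j^{-d}\le CL^{d-2}\log^2L .
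\]
All $j$ in this sum satisfy $|j\cdot n|\le C$.
\end{lemma}

\begin{proof}
Choose $\gamma=C/L$ so that $|\nabla h-n|\le\gamma/2$ in $B(z,20L)$. Put
\[
 Q_r=\{m\in\Z^d:|m|\le r,\ |m\cdot n|\le\gamma r\},\qquad N_r=\#Q_r\ge1 .
\]
For $r'\le r$, the convex body defining $Q_r$ is covered by $C(r/r')^d$ translates of
the body defining $Q_{r'/2}$. Each translate contains at most $N_{r'}$ lattice
points, as one sees by taking differences. Therefore
\begin{equation}\label{doub}
 N_r\le C(r/r')^dN_{r'} .
\end{equation}
In the rest of the proof, $r$ runs over the powers of two in $[1,L]$.

\emph{Step 1: counting changes of occupation.} Let $0\ne m\in Q_{4r}$. If
$i\in B(z,4L)$ and $1_A(i)\ne1_A(i+m)$, then $|h(i)|\le C$. The points $i+pm$,
$0\le p\le L/r$, then lie in a fixed slab of thickness $C$ and diameter $CL$. This
slab contains $O(L^{d-1})$ lattice points. So these $i$ belong to $O(rL^{d-2})$
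cosets of $\Z m$. By (H), each coset contains $O(1)$ of them. Define
\[
 X_r(k)=\frac2{N_r}\sum_{m\in Q_{4r}}\#\{i:|i-k|\le2r,\ 1_A(i)\ne1_A(i+m)\}.
\]
Each $i$ is counted for $O(r^{d-1})$ points $k\in\mathcal K$. With \eqref{doub} we get
\begin{equation}\label{Xr}
 \sum_{k\in\mathcal K}X_r(k)\le Cr^dL^{d-2}.
\end{equation}

\emph{Step 2: choice of $s_k$.} Fix $k\in\mathcal K$ and put $l(j)=h(k)+a+j\cdot n$.
Call $j$ \emph{occupied} if $k+j\in A$. For $|j|\le2L$,
\begin{equation}\label{sure}
 \text{if }|l(j)|>\gamma|j|/2,\text{ then $j$ is occupied exactly when }l(j)<0 .
\end{equation}
Let $S_r=\{j\in\Z^d:|j|\le r,\ |l(j)|\le\gamma r\}$. These sets increase with $r$, and
$\#S_r\le N_{2r}$. If $S_r\ne\emptyset$, then $S_{2r}$ contains a translate of $Q_r$.
In that case, divide $S_{2r}$ into its occupied and its unoccupied points, and let
$\mu_r$ be the size of the smaller class. There are at least $\mu_rN_r/2$ pairs
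with one point in each class, and their differences lie in $Q_{4r}$. Hence
$\mu_r\le X_r(k)$.

Fix a small $c_2>0$, depending only on the constant in \eqref{doub}. Let $r_*$ be the
least $r$ with $S_r\ne\emptyset$ and $\mu_r\ge c_2N_r$; if there is none, put $r_*=2L$.
If $S_r=\emptyset$ for all $r<r_*$, take $s_k=h(k)$.

Otherwise, the majority in $S_{2r}$ is of the same class for all $r<r_*$ with
$S_r\neq\emptyset$. Indeed, it has at least $N_r/2\ge c_2N_{2r}$ points, all lying in
$S_{4r}$, so it cannot be part of the minority of $S_{4r}$ when $2r<r_*$. Suppose that
this class is the occupied one; the other case is symmetric. Choose
$s_k=h(k)+O(1)$ so that, for $|j|\le L$,
\[
 j\in A_{n,s_k}\iff l(j)\le\gamma r_*/2 .
\]

\emph{Step 3: counting mismatches.} Call $j\in(A-k)\triangle A_{n,s_k}$ a
\emph{mismatch}. We claim that every mismatch with $|j|\le r$ lies in $S_r$. For the
first choice of $s_k$ this is \eqref{sure}. For the second, suppose that
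$j\notin S_r$. By \eqref{sure}, $\gamma r'/2<l(j)\le\gamma r'$ for a power of two $r'$
with $2r\le r'<r_*$. In particular $S_{r'}\ne\emptyset$. For $m\in Q_{r'/8}$ we have
$l(j+m)>\frac38\gamma r'$ and $|j+m|\le\frac58r'$. So $j+m$ lies in $S_{2r'}$, and it is
unoccupied by \eqref{sure}. Thus $\mu_{r'}\ge N_{r'/8}\ge c_2N_{r'}$. This contradicts
$r'<r_*$ and proves the claim.

For $r<r_*$, the mismatches with $|j|\le r$ therefore belong to the minority of
$S_{2r}$. Their number is at most $X_r(k)$. For $r\ge r_*$ their number is at most
$N_{2r}\le C(r/r_*)^dN_{r_*}\le C(r/r_*)^dX_{r_*}(k)$. Hence the inner sum in the lemma
is at most $C\log L\sum_rr^{-d}X_r(k)$. Summing over $k$ with \eqref{Xr} completes
the proof.
\end{proof}

\begin{proposition}\label{Pdis}
{\rm(a)} If $n(x)\notin\R\Z^d$ for almost every $x\in\Sigma$, then
$\|\dd\|_{H^{-1/2}(\Sigma)}\to0$.

{\rm(b)} If $\Omega_2$ is convex and $\Sigma=\partial\Omega_2$ has positive Gauss
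curvature, then
\[
 \|\dd\|_{H^{-1/2}(\Sigma)}\le C\ep^{-\delta}\big(\ep^{1/2}+\ep^{(d-1)/(d+1)}\big).
\]
\end{proposition}

\begin{proof}
(a) Let $0\ne m\in\Z^d$. The tangential gradient of $m\cdot x$ is nonzero almost
everywhere on $\Sigma$, so the image of $dS$ under this function is absolutely
continuous. By the Riemann--Lebesgue lemma and Weyl's criterion, the points
$(x,y\bmod\Z^d)$, $x\in\Sigma$, equidistribute in $\Sigma\times\R^d/\Z^d$. Let $\{y\}\in Y$
be the fractional part of $y$, and put
\[
 D_c(n,y)=\int_\R\big(1_{\{t-\{y+tn\}\cdot n<c-a\}}-1_{\{t<-a\}}\big)dt .
\]
For each $c>0$ and small $\ep$ we have $D_{-c}\le\dd\le D_c$. The function $D_c$ is
bounded, and periodic in $y$ with mean $c$. For each $n$ it is continuous at
$(n,y)$ for almost every $y$. Hence $\dd\rightharpoonup0$ in $L^2(\Sigma)$, and (a) follows
by compactness.

(b) We adapt the smoothing method of Hlawka \cite{Hl}, in the variable $x$. As in
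Step 1 of Proposition \ref{Pav},
$\|\dd\|_{H^{-1/2}(\Sigma)}\le C\ep^{-1}\|\cD\|_{H^{-1}(\R^d)}+C\sqrt\ep$. Put
$Q=\ep^{-(d-1)/(d+1)}$ and $E_\pm=\{\rho<-a\ep\pm\ep/Q\}$. Let $g_\pm$ be the
mollification of $1_{E_\pm}$ at the scale $\ep/Q$, so that
$g_-\le1_{\{h<-a\}}\le g_+$. On each cell, let $\cD_\pm$ be the value of $g_\pm$ at the
centre minus $g_\pm$. Then
\[
 \cD_--(g_+-g_-)\le\cD\le\cD_++(g_+-g_-).
\]
We test with the positive and the negative part of an $H^1$ function. This gives
$\|\cD\|_{H^{-1}}\le C(\|\cD_+\|_{H^{-1}}+\|\cD_-\|_{H^{-1}}+\ep/Q)$.

Fix a sign and write $g=g_\pm$. By Poisson's formula,
\[
 \widehat{\cD}_\pm(\xi)=\big(\widehat{1_Y}(\ep\xi)-1\big)\hat g(\xi)
 +\widehat{1_Y}(\ep\xi)\sum_{m\ne0}e^{2\pi im\cdot\omega}\hat g(\xi+m/\ep).
\]
Positive curvature gives $|\hat g(\xi)|\le C\jp\xi^{-(d+1)/2}$ \cite{Hl}. The
frequencies $|\xi|\ge1/(16\ep)$ contribute at most $C\ep\|\cD_\pm\|_{L^2}\le C\ep^{3/2}$
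to the $H^{-1}$ norm. At the other frequencies, the first term contributes
$O(\ep^{3/2})$, because $\widehat{1_Y}(\ep\xi)-1=O(\ep^2|\xi|^2)$. The terms with
$|m|>\ep^{-\delta}Q$ are smaller than any power of $\ep$, because of the mollifier.

Fix powers of two $1\le\mu\le1/(8\ep)$ and $1\le q\le\ep^{-\delta}Q$. Let $\varphi$ be a
smooth cut-off, equal to $1$ on $B_1$ and supported in $B_2$. For $q\le|m|<2q$, define
$I_m$ by $\hat I_m(\xi)=\varphi(\xi/\mu)\hat g(\xi+m/\ep)$. Then
$\|I_m\|_{L^2}^2\le C\mu^d(\ep/q)^{d+1}$. By the divergence theorem,
\[
 I_m(x)=\int_{\partial E_\pm}\Xi_m(x-x')\cdot n(x')\,e^{-2\pi im\cdot x'/\ep}\,dS(x'),\qquad
 |\nabla^i\Xi_m(x)|\le C_{i,l}\,\mu^{d+i}\jp{\mu x}^{-l}
\]
for all $i$ and $l$. The phase has two stationary points, where $n=\pm m/|m|$. Put
$\varrho=\ep^{-\delta}(1/\mu+1/q)$, and let $x$ be farther than $\varrho$ from both
points. The part of the integral within $\varrho/2$ of them is negligible, since
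$\mu\varrho\ge\ep^{-\delta}$. On the rest, the tangential gradient of the phase is at
least $cq\varrho/\ep\ge c\ep^{-1-\delta}$, and each integration by parts gains a factor
$C\ep^\delta$. So, up to an $L^2$ error smaller than any power of $\ep$, $I_m$ is
supported in two balls of radius $\varrho$.

A given point lies in these balls only for those $m$ which belong to a tube of
length $Cq$ and radius $Cq\varrho$. Their number is $O(q(q\varrho)^{d-1})$. Therefore
\[
 \frac1{\ep^2\mu^2}\Big\|\sum_{q\le|m|<2q}e^{2\pi im\cdot\omega}I_m\Big\|_{L^2}^2
 \le C\ep^{-d\delta}\,\frac{\ep^{d-1}(\mu+q)^{d-1}}\mu
 \le C\ep^{-d\delta}\big(\ep+(\ep q)^{d-1}\big).
\]
We sum the square roots over the $O(\log^2\ep)$ pairs $(\mu,q)$ and rename $\delta$.
This gives
\[
 \ep^{-1}\|\cD\|_{H^{-1}}\le C\ep^{-\delta}\big(\ep^{1/2}+(\ep Q)^{(d-1)/2}+Q^{-1}\big),
\]
and the last two terms in the bracket equal $\ep^{(d-1)/(d+1)}$.
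\end{proof}

\end{document}
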